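\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Global Solutions for Granular Gases\\ in One Space Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Boltzmann equation for inelastic hard spheres has no $H$-theorem, and its Cauchy problem for large, position dependent data has remained open even for weak solutions. We consider periodic plane flows with three-dimensional velocities. For viscoelastic grains we prove that every bounded datum with fast polynomial decay, of any mass and amplitude, has a unique global solution, bounded on bounded time intervals. For a constant restitution coefficient $e$ the same holds when the mass is below a threshold, which is of order $(1-e)^{-1/2}$ for $e$ near one. Above the threshold, a singularity would have to concentrate at least that much mass at a single point. When the velocity is also one-dimensional we remove the threshold: for every $e\in[0,1]$ and every mass, solutions are global and their total number of collisions is finite.
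\end{abstract}

\section{Introduction and Main Results.}

A gas of macroscopic grains loses energy at every collision. Dense regions cool faster than dilute ones, their pressure falls, and more matter flows into them \cite{GZ}. This feedback can end in a singularity. Finitely many inelastic particles may collide infinitely often in a finite time \cite{MY}, and ideal granular hydrodynamics has plane solutions whose density blows up \cite{FMAL}. We ask whether the kinetic description, which lies between these two, breaks down as well.

For elastic collisions the theory of large solutions rests on the decrease of the $H$-function. For grains, cooling makes this function grow, and no analogue of the DiPerna-Lions existence theorem is known; see the survey \cite{V}. We study plane flows, in which the distribution $F(t,x,v)\ge0$ depends on $x\in\T=\R/\mathbb{Z}$ and on $v\in\R^3$:
\begin{equation}\label{eq}
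\partial_tF+v_1\partial_xF=Q(F,F):=Q^+(F,F)-F\,\nu(F),\qquad F(0)=F_0 .
\end{equation}
Let $w=v-v_*$. A collision with normal $n\in\Sp$ and impact speed $r=w\cdot n>0$ produces the velocities
\begin{equation}\label{rule}
v'=v-g(r)n,\qquad v_*'=v_*+g(r)n,\qquad g(r)=\frac{1+e(r)}2\,r,
\end{equation}
where $e(r)$ is the restitution coefficient. On the set $\mathcal S=\{(v,v_*,n):r>0\}$ we put $d\mu=\pi^{-1}r\,dn\,dv\,dv_*$. Note that $\pi^{-1}\int_{r>0}r\,dn=|w|$. The gain term and the collision frequency are defined by
\begin{equation}\label{weak}
\int Q^+(F,G)\psi\,dv=\int_{\mathcal S}F(v)G(v_*)\psi(v')\,d\mu,\qquad \nu(F)(v)=\int|v-v_*|F(v_*)\,dv_* .
\end{equation}
With the usual notation $F_*,F',F_*'$, the symmetry $(v,v_*,n)\mapsto(v_*,v,-n)$ gives
\begin{equation}\label{sym}
\int Q(F,F)\psi\,dv=\frac12\int_{\mathcal S}FF_*\,\Delta\psi\,d\mu,\qquad \Delta\psi=\psi'+\psi_*'-\psi-\psi_* .
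\end{equation}

Our hypothesis on the grains concerns the rebound speed $\vartheta(r)=re(r)$.

\medskip
\noindent\textbf{(E)} \textit{The function $\vartheta$ is a concave increasing bijection of $[0,\infty)$, of class $C^2$ on $(0,\infty)$. Moreover $e_0:=\vartheta'(0)\le1$, and $r|\vartheta''(r)|\le A\vartheta'(r)$ for some constant $A$.}
\medskip

\noindent It follows that $e$ is non increasing, that $0<\vartheta'\le e\le e_0$, and that
\begin{equation}\label{g}
\frac r2\le g\le r,\qquad \frac12\le g'\le1,\qquad 0\le-gg''\le\frac A2 .
\end{equation}
Any constant $e\in(0,1]$ satisfies (E). Real grains become elastic in slow collisions \cite{BPo}, so that $e_0=1$. The standard model for them is the \textit{viscoelastic} law (see \cite{AL})
\begin{equation}\label{visco}
e+\gamma\, r^{1/5}e^{3/5}=1,\qquad \gamma>0 .
\end{equation}
In this case $r=\gamma^{-5}(1-e)^5e^{-3}$ and $\vartheta=\gamma^{-5}(1-e)^5e^{-2}$. Hence
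\[
\vartheta'(r)=\frac{e(2+3e)}{3+2e},\qquad r\,e'(r)=-\frac{e(1-e)}{3+2e},
\]
and (E) holds with $e_0=1$.

The following quantities are attached to a solution. We write $\rho=\int F\,dv$ for the density.
\begin{itemize}
\item The mass $M=\int\rho\,dx$ is conserved. Up to a numerical factor it is the number of mean free paths in one period. It does not change when the period is rescaled to one.
\item The energy $E(t)=\iint|v|^2F\,dv\,dx$ decreases:
\begin{equation}\label{energy}
E(t)+\frac14\int_0^t\!\!\int_\T\!\int_{\mathcal S}(1-e(r)^2)\,r^2FF_*\,d\mu\,dx\,ds=E(0).
\end{equation}
\item The $H$-function $H(t)=\iint F\log F\,dv\,dx$ is not monotone.
\item The collision rate and the number of collisions are
\[
z(t)=\iiint|w|FF_*\,dv\,dv_*\,dx,\qquad Z(t)=\int_0^tz(s)\,ds .
\]
\end{itemize}

Let $\jb v=(1+|v|^2)^{1/2}$ and $\|F\|_k=\|\jb v^kF\|_{L^\infty}$. We always take $k\ge k_0$, where $k_0\ge8$ is the absolute constant of Lemma \ref{gain}. A \textit{solution} on $[0,T)$ is a non negative function, with $\|F(t)\|_k$ bounded on compact subintervals, which satisfies (\ref{eq}) in integrated form along almost every line $x=x_0+tv_1$.

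\begin{theorem}[Global Existence]\label{global}
Assume \textrm{(E)} with $e_0=1$. For every $F_0\ge0$ with $\|F_0\|_k<\infty$, equation (\ref{eq}) has a unique solution on $[0,\infty)$. It satisfies
\[
Z(t)\le C(1+t),
\]
where $C$ depends only on the restitution law and on $M$, $E(0)$ and $H(0)$.
\end{theorem}

\noindent{\bf Remark 1.1}: {\it No smallness is imposed on the mass, the entropy, the amplitude or the constant $\gamma$ in (\ref{visco}), and vacuum is allowed. By uniqueness, the symmetry $(x,v_1)\mapsto(-x,-v_1)$ is preserved. Thus the theorem also covers a layer between two specularly reflecting plates.}
\medskip

To our knowledge, all previous global results for the inhomogeneous inelastic equation with $v\in\R^3$ are perturbative. They concern data near vacuum \cite{Al}, weakly inhomogeneous data in a heat bath \cite{Tr}, or nearly elastic gases close to a homogeneous state \cite{ALT}. For elastic collisions in one space dimension, Cercignani \cite{Ce} constructed weak solutions, and Biryuk, Craig and Panferov \cite{BCP} and Wynter \cite{W} constructed large strong solutions, for truncated kernels. Elastic hard spheres without truncation have very recently been treated by Zhu \cite{Zh}. That is the closest result to ours. We claim no novelty for the case $e\equiv1$, nor for those steps below which are insensitive to inelasticity.

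We next consider grains which stay inelastic in slow collisions. This includes the case of a constant coefficient $e<1$.

\begin{theorem}[Concentration]\label{conc}
There is a function $m_*:(0,1)\to(0,\infty)$, with
\[
m_*(e_0)\ge c\,(1-e_0)^{-1/2}\qquad\text{for } 9/10\le e_0<1
\]
and an absolute constant $c>0$, which has the following property. Assume \textrm{(E)} with $e_0<1$, and let $F_0\ge0$, $\|F_0\|_k<\infty$. Then (\ref{eq}) has a unique maximal solution, on an interval $[0,T_*)$. If $T_*<\infty$, then $\rho(t,x)\,dx$ converges weakly as $t\to T_*$ to a measure with an atom of mass at least $m_*(e_0)$. If $M<m_*(e_0)$, all the conclusions of Theorem \ref{global} hold.
\end{theorem}

\noindent{\bf Remark 1.2}: {\it The threshold does not depend on the amplitude or the entropy of the datum. Its order $(1-e_0)^{-1/2}$ is that of the system size at which hydrodynamics predicts the onset of clustering \cite{GZ,BPo}. We do not decide whether an atom can really form when $e_0<1$ and $M\ge m_*(e_0)$. We also do not study the cooling law for large times.}
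\medskip

The strategy resembles that in the work of Esposito, Guo and Marra \cite{EGM} on Vlasov-Boltzmann mixtures. They first extract integral bounds from an entropy-energy functional $H+\beta E$. They then pass to a weighted $L^\infty$ bound by following the one-dimensional characteristics and replacing a velocity integral with a position integral. Our proof has two analogous steps, far from equilibrium, and the second uses their change of variables.

The main difficulty is that the first step is now circular. We choose $\beta$ so large that the loss of energy pays for the growth of $H$ in fast collisions. Each slow collision still adds about $\lambda/2$ to the functional, where $\lambda$ can be taken arbitrarily close to $2\log(1/e_0)$. Therefore the entropy dissipation $D$ is only known to satisfy
\[
D\le C+\tfrac\lambda2Z .
\]
Conversely, $Z$ has to be bounded by means of the entropy. The usual way, in which $H$ is used to make the mass of short intervals small, gives constants exponential in $H$ and does not close the loop. We prove instead an estimate which is \textit{linear} in $D$, and whose slope depends only on the mass. For small $\lambda$ it reads
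\[
Z(t)\le C_1(1+t)+C_2(1+M^2)D(t),
\]
with $C_2$ absolute. The loop closes when $\lambda(1+M^2)$ is small, and for viscoelastic grains this can always be arranged. The estimate uses an interaction functional of the type introduced by Glimm, Tartar and Bony \cite{Gl,Ta,Bo}. The idea of controlling transverse relative velocities by the entropy dissipation is due to Cercignani \cite{Ce}.

In the second step we use the norm (\ref{phi}) and the angular averaging of \cite{BCP}. For variable restitution the outgoing velocities no longer lie on a sphere. We show that they lie on a uniformly convex surface, and this is enough.

Our last result concerns inelastic rods, that is, the model with $x\in\R$ and $v\in\R$:
\begin{equation}\label{rods}
\partial_tf+v\partial_xf=q(f),\qquad \int q(f)\psi\,dv=\frac12\iint|v-v_*|\,ff_*\,\Delta\psi\,dv\,dv_* .
\end{equation}
Here $v'=v-\kappa(v-v_*)$, $v_*'=v_*+\kappa(v-v_*)$ and $\kappa=(1+e)/2$ is constant. We define $M$, $z$ and $Z$ as before.

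\begin{theorem}[Absence of Collapse]\label{rodthm}
Let $e\in[0,1]$, and let $f_0\ge0$ be bounded and compactly supported. Then (\ref{rods}) has a unique global solution which is bounded and compactly supported on bounded time intervals. Moreover
\begin{equation}\label{rodZ}
\int_0^\infty z(t)\,dt\le M^2\big(1+4\exp(4M)\big),
\end{equation}
and $f(t,x+tv,v)$ converges in $L^1(\R^2)$ as $t\to\infty$.
\end{theorem}

\noindent{\bf Remark 1.3}: {\it Equation (\ref{rods}) was studied by Benedetto and Pulvirenti \cite{BP}, under restrictions on the mass or on the restitution law. Here the mass is arbitrary, and even $e=0$ is allowed. Thus the collapse seen for finitely many rods \cite{MY} does not occur in their Boltzmann equation.}
\medskip

The proof of (\ref{rodZ}) needs no entropy. It uses two weights which are exponential in the Lagrangian mass coordinate, in a way that recalls the ghost weight of Alinhac \cite{Ali}. It does not extend directly to $v\in\R^3$, where two grains with the same $v_1$ can collide.

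In Section 2 we bound the number of collisions. In Section 3 we deduce pointwise bounds for the density and the first moment. Section 4 contains the weighted $L^\infty$ theory and the proofs of Theorems \ref{global} and \ref{conc}. Section 5 is devoted to rods.

\section{Entropy-Energy Estimate and Number of Collisions.}

In this section and in the next one, $F$ is a solution of (\ref{eq}) on $[0,T)$. By Lemma \ref{gain}, whose proof is independent of these sections, $Q^+(F,F)$ and $F\nu(F)$ are $O(\jb v^{1-k})$, locally uniformly in time. This justifies (\ref{energy}) and the integrations below.

A collision leaves $v+v_*$ and the tangential part of $w$ unchanged, and it replaces $w\cdot n=r$ with $-\vartheta(r)$. Therefore $\mathcal C(v,v_*,n)=(v',v_*',-n)$ is a bijection of $\mathcal S$, and
\begin{equation}\label{change}
\int_{\mathcal S}(\Phi\circ\mathcal C)\,J\,d\mu=\int_{\mathcal S}\Phi\,d\mu,\qquad J(r)=e(r)\vartheta'(r)\le1 .
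\end{equation}
We set
\[
a=FF_*,\qquad b=JF'F_*',\qquad \eta(a,b)=a\log\frac ab-a+b .
\]
By (\ref{change}), $\iint a\,d\mu\,dx=\iint b\,d\mu\,dx=z$. From $\log y\le2(\sqrt y-1)$ we get $\eta(a,b)\ge(\sqrt a-\sqrt b)^2$. The entropy dissipation is
\[
d(t)=\frac12\int_\T\!\int_{\mathcal S}\eta(a,b)\,d\mu\,dx,\qquad D(t)=\int_0^td(s)\,ds .
\]
The next lemma is based on the inelastic entropy identity, for which see \cite{GPV}.

\begin{lemma}\label{entropy}
Let $\lambda>2\log(1/e_0)$. There is $\beta\ge1$, depending only on $\lambda$ and the restitution law, such that $\mathcal H=H+\beta E$ satisfies
\[
\mathcal H(t)+D(t)\le\mathcal H(0)+\frac\lambda2Z(t).
\]
In particular, $D(t)\le C_0+\frac\lambda2Z(t)$, with $C_0=\mathcal H(0)+\pi^{3/2}$.
\end{lemma}

\begin{proof}
We first claim that, for $\beta$ large,
\begin{equation}\label{logJ}
\log\frac1{J(r)}\le\lambda+\frac\beta2(1-e(r)^2)r^2\qquad\text{for all }r>0 .
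\end{equation}
Since $J\ge(\vartheta')^2$, there is nothing to prove if $2\log(1/\vartheta')\le\lambda$ everywhere. Otherwise, let $r_0>0$ be a point where $2\log(1/\vartheta'(r_0))=\lambda$. The claim holds for $r\le r_0$, because $\vartheta'$ is non increasing. Since $\vartheta'(r_0)<1$, we have $e(r)\le e(r_0)<1$ for $r\ge r_0$. For such $r$, (E) gives
\[
2\log\frac1{\vartheta'(r)}\le\lambda+2A\log\frac r{r_0}\le\lambda+A\frac{r^2}{r_0^2},
\]
and (\ref{logJ}) follows.

Now let $G=F+\varepsilon\jb v^{-k}$ and $b_\varepsilon=JG'G_*'$. The function $G$ satisfies $(\partial_t+v_1\partial_x)G=Q(F,F)$. By (\ref{sym}),
\[
\frac d{dt}\iint G\log G=\frac12\iint a\log\frac{G'G_*'}{GG_*}\,d\mu\,dx .
\]
As $GG_*\ge a$, the integrand is at most
\[
a\log\frac{b_\varepsilon}a+a\log\frac1J=-\eta(a,b_\varepsilon)+(b_\varepsilon-a)+a\log\frac1J .
\]
By (\ref{change}), the integral of $b_\varepsilon-a$ equals that of $GG_*-FF_*$, which is $O(\varepsilon)$. We integrate in time and let $\varepsilon\to0$, using Fatou's lemma for the term with $\eta\geq0$. Then (\ref{logJ}) and (\ref{energy}) yield
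\[
H(t)+D(t)\le H(0)+\frac\lambda2Z(t)+\beta\big(E(0)-E(t)\big).
\]
Finally, $F\log F+|v|^2F\ge-\exp(-|v|^2)$, so that $\mathcal H\ge-\pi^{3/2}$.
\end{proof}

Transport in one space variable sees only the first component of $w$. We therefore introduce the crossing rate
\[
\zeta(t)=\iiint|w_1|FF_*\,dv\,dv_*\,dx .
\]

\begin{lemma}\label{dissip}
At each time, $\|Q(F,F)\|_{L^1_{x,v}}\le2\sqrt{2dz}$. Moreover, for every $\Lambda\ge1$,
\begin{equation}\label{parallel}
z\le C_\Lambda\zeta+\frac d\Lambda,\qquad C_\Lambda=288\exp(2+8\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{change}), $\int a\,\psi(v)\,d\mu=\int b\,\psi(v')\,d\mu$. Hence $\int Q(F,F)\psi\,dv=\int(a-b)\psi(v')\,d\mu$ for bounded $\psi$. It follows that
\[
\|Q(F,F)\|_{L^1}\le\iint|a-b|\le\Big(\iint(\sqrt a-\sqrt b)^2\Big)^{1/2}\Big(\iint(\sqrt a+\sqrt b)^2\Big)^{1/2}\le\sqrt{2d}\,\sqrt{4z}.
\]

For $0<\delta<1$ let $P=\{(v,v_*,n)\in\mathcal S:|w_1|<\delta|w|\}$. We claim that
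\begin{equation}\label{bP}
\iint_Pb\,d\mu\,dx\le6\sqrt\delta\,z .
\end{equation}
By (\ref{change}), the left side equals $\iint(\ind_P\circ\mathcal C^{-1})\,a\,d\mu\,dx$. Fix $v\ne v_*$, and let $\theta\in(0,\pi/2)$ and $\varphi$ be the polar coordinates of $n$ about $w$. The relative velocity of $\mathcal C^{-1}(v,v_*,n)$ is
\[
\tilde w=(w-rn)-\vartheta^{-1}(r)\,n .
\]
It has azimuth $\varphi+\pi$, and its polar angle is
\[
\chi=\pi-\theta-\arctan\frac{|w|\sin\theta}{\vartheta^{-1}(|w|\cos\theta)} .
\]
The last fraction increases with $\theta$, so $d\chi/d\theta\le-1$. Consequently
\[
\pi^{-1}r\,dn=\pi^{-1}|w|\cos\theta\sin\theta\,d\theta\,d\varphi\le\frac{|w|}{2\pi}\,|d\chi|\,d\varphi .
\]
For the measure $d\chi\,d\varphi$, the directions with $\sin\chi\le\sqrt\delta$ have measure at most $2\pi^2\sqrt\delta$. The band $\{\sigma\in\Sp:|\sigma_1|<\delta\}$ has area $4\pi\delta$, so its part with $\sin\chi>\sqrt\delta$ has measure at most $4\pi\sqrt\delta$. Thus the normals for which $|\tilde w_1|<\delta|\tilde w|$ have weight at most $(\pi+2)\sqrt\delta\,|w|$. This proves (\ref{bP}).

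Let $K=\exp(1+4\Lambda)$. If $a>Kb$, then $\eta(a,b)\ge4\Lambda a$. Hence we always have $a\le Kb+\eta/(4\Lambda)$. We use this inequality on $P$, and $|w|\le|w_1|/\delta$ outside $P$, to get
\[
z\le\frac\zeta\delta+6K\sqrt\delta\,z+\frac d{2\Lambda}.
\]
The choice $\delta=(12K)^{-2}$ gives (\ref{parallel}).
\end{proof}

For $\lambda>0$ we define
\begin{equation}\label{mlambda}
\Lambda=\max(1,4\lambda),\qquad m_\lambda=\frac1{4C_\Lambda\sqrt\lambda}.
\end{equation}
The function $m_\lambda$ is continuous and decreasing. For $\lambda\le1/4$ it is an absolute constant times $\lambda^{-1/2}$.

\begin{lemma}\label{collisions}
Let $\lambda>2\log(1/e_0)$ and $0<\ell\le1/2$. Suppose that, at all times in $[0,T)$, every interval of length $2\ell$ carries mass at most $m_\lambda$. Then
\[
Z(t)\le C\Big(1+\frac t\ell\Big),\qquad 0\le t<T,
\]
where $C$ depends only on $\lambda$, the restitution law, $M$, $E(0)$ and $H(0)$.
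\end{lemma}

\begin{proof}
Write $m=m_\lambda$. Let $\alpha$ be the periodic function which, for $|x|\le1/2$, is given by
\begin{equation}\label{alpha}
\alpha(x)=\sgn(x)\Big(1-\frac{|x|}\ell\Big)_+,\qquad\text{so that}\qquad \alpha'=2\delta_0-\frac1\ell\ind_{|x|<\ell}.
\end{equation}
We consider
\[
I(t)=\iint F(t,x,v)\Psi(t,x,v)\,dv\,dx,\qquad \Psi=\iint\alpha(x-y)\sgn(v_1-v_{*1})F(t,y,v_*)\,dv_*\,dy .
\]
Then $|\Psi|\le m$ and $|I|\le mM$. The kernel is symmetric in the two particles, and therefore
\[
\frac{dI}{dt}=2\zeta-\frac1\ell\int_{|x-y|<\ell}|w_1|F(x,v)F(y,v_*)\,dv\,dv_*\,dx\,dy+2\iint Q(F,F)\Psi\,dv\,dx .
\]
This identity is obtained by mollifying $\alpha$. The term $2\zeta$ is recovered in the limit by the continuity of translations in $L^2(\T)$. The second term on the right has modulus at most $2m\sqrt{ME(0)}/\ell$. By Lemma \ref{dissip}, the third has modulus at most $4m\sqrt{2dz}$. Integrating in time, we find
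\[
\int_0^t\zeta\,ds\le R+2m\sqrt{2DZ},\qquad R=mM+m\sqrt{ME(0)}\,\frac t\ell .
\]
We insert this in (\ref{parallel}) and use $2\sqrt2\,C_\Lambda m\sqrt{DZ}\le Z/2+4C_\Lambda^2m^2D$. The result is
\begin{equation}\label{linear}
Z\le2C_\Lambda R+\Big(8C_\Lambda^2m^2+\frac2\Lambda\Big)D\le2C_\Lambda R+\frac D\lambda,
\end{equation}
where the last step uses (\ref{mlambda}). By Lemma \ref{entropy}, $D/\lambda\le C_0/\lambda+Z/2$. Since $Z(t)$ is finite for $t<T$, we conclude that $Z\le4C_\Lambda R+2C_0/\lambda$.
\end{proof}

\section{Averages along 1-Dimensional Characteristics.}

We now convert the integral bound on $Z$ into a pointwise bound on the density. The first lemma says that a collision spreads the first component of the velocity over an interval, without concentrating it anywhere.

\begin{lemma}\label{marginal}
There is $C=C(A)$ such that, for all $v,v_*$ and all Borel functions $h\ge0$,
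\[
\frac1\pi\int_{r>0}r\,h(v_1')\,dn\le C\int_{|c-v_1|\le|w|}h(c)\,dc .
\]
\end{lemma}

\begin{proof}
Let $W=|w|>0$. We have $|v'-v|\le W$. The point $X=v-v'=g(w\cdot n)n$ describes a $C^2$ surface of revolution $\Sigma$ about the direction of $w$. Its meridian has the polar equation $p(\theta)=g(W\cos\theta)$, $0\le\theta<\pi/2$. With $g,g',g''$ evaluated at $r=W\cos\theta$, we put
\[
N^2=p^2+(p')^2=g^2+(g')^2W^2\sin^2\theta .
\]
By (\ref{g}), $W/2\le N\le W$. The principal curvatures of $\Sigma$ are
\[
\kappa_1=\frac{g^2+rgg'+\big(2(g')^2-gg''\big)W^2\sin^2\theta}{N^3},\qquad \kappa_2=\frac{g+rg'}{gN}.
\]
Again by (\ref{g}), both lie in $[1/W,C_A/W]$, where $C_A=16+4A$. The area element is $d\Sigma=gN\,dn$, so that $r\,dn\le4\,d\Sigma/W$.

In a meridian plane, the outer normal is proportional to
\[
\big((g+rg')\sin\theta,\ g\cos\theta-g'W\sin^2\theta\big).
\]
Its polar angle increases strictly from $0$ to $\pi$. Hence the Gauss map is a diffeomorphism of $\Sigma$ onto $\Sp\setminus\{-w/W\}$. We regard $X$ as a function of the normal. Its differential is symmetric, with eigenvalues in $[W/C_A,W]$.

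Let $(\chi,\varphi)$ now be the polar coordinates of the normal about the $x$-axis, and let $\mathbf t$ be the unit vector in the direction of increasing $\chi$. Since $dX(\mathbf t)$ is tangent to $\Sigma$,
\[
\partial_\chi X_1=-\sin\chi\ \mathbf t\cdot dX(\mathbf t)\le-\frac W{C_A}\sin\chi,\qquad d\Sigma\le W^2\sin\chi\,d\chi\,d\varphi .
\]
For almost every $\varphi$ we may therefore use $X_1$ as a variable in place of $\chi$. This gives
\[
\int_\Sigma h(v_1-X_1)\,d\Sigma\le2\pi C_AW\int_{|c-v_1|\le W}h(c)\,dc ,
\]
and the lemma follows.
\end{proof}

For $j=0,1$ we measure the $j$-th moment after an arbitrary free flight:
\begin{equation}\label{phi}
\phi_j(t)=\sup_{\tau\ge0}\Big\|\int\jb v^jF(t,x-\tau v_1,v)\,dv\Big\|_{L^\infty_x},\qquad \Phi_j(t)=\sup_{s\le t}\phi_j(s).
\end{equation}
Clearly $\rho\le\phi_0$ and $\phi_j\le C\|F\|_k$. We also set
\[
y_j(t)=\iiint_{|v_*|\le|v|}\jb v^j|w|FF_*\,dv\,dv_*\,dx .
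\]
On the domain of integration $|w|\le2\jb v$. Hence
\begin{equation}\label{y}
y_0=\frac z2,\qquad y_j\le2(M+E(0))\,\phi_0\quad(j=0,1).
\end{equation}

\begin{lemma}\label{disp}
For $j=0,1$ and $\tau>0$, at each time,
\[
\Big\|\int\jb v^jQ^+(F,F)(x-\tau v_1,v)\,dv\Big\|_{L^\infty_x}\le C\Big(\sqrt{\frac{\phi_0\phi_jy_j}\tau}+y_j\Big).
\]
\end{lemma}

\begin{proof}
By (\ref{weak}), for almost every $x$ the integral equals
\[
\int_{\mathcal S}\jb{v'}^jF(x-\tau v_1',v)F(x-\tau v_1',v_*)\,d\mu .
\]
We use $\jb{v'}\le\sqrt2\max(\jb v,\jb{v_*})$ and Lemma \ref{marginal}. The condition $|c-v_1|\le|w|$ implies that both $|c-v_1|$ and $|c-v_{*1}|$ are at most $2|w|$. This last condition is symmetric in $v$ and $v_*$. So it is enough to estimate
\[
\iint_{|v_*|\le|v|}\int_{|c-v_1|\le2|w|}\jb v^jF(x-\tau c,v)F(x-\tau c,v_*)\,dc\,dv\,dv_* .
\]
Let $R>0$. In the region $|w|\le R$ we write $c=v_1+\sigma$, with $|\sigma|\le2R$. The integral in $v_*$ is at most $\phi_0$. The integral in $v$ is then at most $\phi_j$. Hence this region contributes at most $4R\phi_0\phi_j$.

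In the region $|w|>R$ we change variable from the velocity $c$ to the position $x-\tau c$. The position ranges over an interval of length $4\tau|w|$, which covers $\T$ at most $4\tau|w|+1$ times. The resulting factor is
\[
\frac{4\tau|w|+1}\tau\le\Big(4+\frac1{\tau R}\Big)|w| .
\]
This region thus contributes at most $(4+1/(\tau R))y_j$. We conclude by optimizing in $R$.
\end{proof}

\begin{lemma}\label{density}
If $T<\infty$ and $Z$ is bounded on $[0,T)$, then $\Phi_0$ and $\Phi_1$ are bounded on $[0,T)$.
\end{lemma}

\begin{proof}
For $t_1<t$ we drop the loss term and obtain
\[
F(t,x,v)\le F(t_1,x-(t-t_1)v_1,v)+\int_{t_1}^tQ^+(F,F)(s,x-(t-s)v_1,v)\,ds .
\]
We replace $x$ with $x-\tau v_1$ and integrate against $\jb v^j$. The bound of Lemma \ref{disp} decreases with the time of flight, so that
\begin{equation}\label{volterra}
\phi_j(t)\le\phi_j(t_1)+C\int_{t_1}^t\Big(\sqrt{\frac{\Phi_0(t)\Phi_j(t)\,y_j(s)}{t-s}}+y_j(s)\Big)ds .
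\end{equation}
In particular $\phi_0(t)\le\phi_0(t_1)+C'\sqrt{t-t_1}$ on compact subintervals of $[0,T)$. Hence $\Phi_0$ is continuous.

Suppose that $\Phi_0$ is unbounded. For large integers $i$, let $t_i$ be the first time at which $\Phi_0=2^i$, and let $Z_i=Z(t_{i+1})-Z(t_i)$. In what follows the constants may depend on $T$, $M$ and $E(0)$, but not on $i$. Let $t\in[t_i,t_{i+1}]$ and $0<\theta<T$. We use (\ref{y}) where $t-s\le\theta$, and the Cauchy-Schwarz inequality elsewhere:
\[
\int_{t_i}^t\sqrt{\frac{y_0(s)}{t-s}}\,ds\le C\sqrt{2^i\theta}+\sqrt{Z_i\log(T/\theta)} .
\]
We take $\theta=c\,2^{-i}$, with $c$ small. Then (\ref{volterra}) with $j=0$ and initial time $t_i$ gives, after taking the supremum over $t\in[t_i,t_{i+1}]$,
\[
2^{i+1}\le2^i+2^{i-1}+C\,2^i\sqrt{i\,Z_i}+CZ_i .
\]
It follows that $Z_i\ge c'/i$ for all large $i$, with $c'>0$. This contradicts $\sum_iZ_i<\infty$. Thus $\Phi_0$ is bounded.

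By (\ref{y}), $y_1$ is now bounded. Then (\ref{volterra}) with $j=1$ and $t_1=0$ gives $\Phi_1(t)\le C+C\sqrt{\Phi_1(t)}$, and $\Phi_1$ is bounded as well.
\end{proof}

\section{Weighted $L^\infty$ Bounds.}

It remains to show that a solution can be continued as long as $\Phi_1$ is bounded. The gain estimate below adapts to the rule (\ref{rule}) the method of Carleman \cite{Ca} and Arkeryd \cite{Ar}. For $N\in(0,\infty]$, we denote by $Q_N^+$, $\nu_N$ and $Q_N$ the operators obtained by inserting the factor $\ind_{|w|\le N}$ in (\ref{weak}).

\begin{lemma}\label{gain}
There is an absolute constant $k_0\ge8$ such that, for $k\ge k_0$, $N\in(0,\infty]$ and $F=F(v)\ge0$,
\[
\jb v^kQ_N^+(F,F)(v)\le\|F\|_k\Big(\frac12\nu_N(F)(v)+C_k\int\jb uF(u)\,du\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $F\le\|F\|_k\jb v^{-k}$ everywhere. Call $(u,u_*)$ the incoming velocities of a collision in which $u$ is changed into $v$. Then
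\[
u=v+sn,\qquad s=g(r),\qquad (u-u_*)\cdot n=r,\qquad s\le r\le2s .
\]
In (\ref{weak}) we change variables from $(r,n)$ to the outgoing velocity. The Jacobian is $g^2g'$, and we obtain
\[
Q^+(F,F)(v)=\frac1\pi\iint F(u)F(u_*)\,\frac r{s^2g'(r)}\,\delta\big((u-u_*)\cdot n-r\big)\,du\,du_* ,
\]
where $s=|u-v|$, $n=(u-v)/s$ and $r=g^{-1}(s)$. By (\ref{g}), $r/(s^2g')\le4/s$.

This integral can be computed in two orders. For fixed $u$, the velocity $u_*$ lies on a plane $\Pi$ orthogonal to $n$. For fixed $u_*$ and $s$, the vector $n$ lies on the possibly empty circle
\[
\mathcal O_s=\{n\in\Sp:(v-u_*)\cdot n=r-s\},
\]
and the $\delta$-function has mass at most $2\pi/|v-u_*|$ in the variable $n$. Hence
\begin{align}
Q^+(F,F)(v)&\le C\int\frac{F(u)}{|u-v|}\int_\Pi F\,d\Pi\,du,\label{R1}\\
Q^+(F,F)(v)&\le C\int\frac{F(u_*)}{|u_*-v|}\int_0^\infty s\sup_{n\in\mathcal O_s}F(v+sn)\,ds\,du_* .\label{R2}
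\end{align}
Both bounds remain valid when a restriction on $(u,u_*)$ is imposed on the two sides.

Where $|u-u_*|\le4s$, we use (\ref{R1}), with $\Pi$ reduced to a disc of area at most $16\pi s^2$. Where $|u-u_*|>4s$, we have $3s<|v-u_*|$, and we use (\ref{R2}). The outcome is
\begin{equation}\label{crude}
Q^+(F,F)\le C\|F\|_{L^\infty}\,\nu(F).
\end{equation}
This proves the lemma for $|v|\le1$. For $|v|>1$ we distinguish three cases.

\textbf{CASE 1:} $|u|,|u_*|\ge|v|/k$. We apply (\ref{crude}) to $\tilde F(u)=F(u)\ind_{|u|\ge|v|/k}$. We have $\tilde F\le k^k\jb v^{-k}\|F\|_k$ and $\nu(\tilde F)(v)\le(k+1)\int\jb uF$. So this case contributes at most $C_k\|F\|_k\jb v^{-k}\int\jb uF$.

\textbf{CASE 2:} $|u|\le|v|/k$. The distance of $\Pi$ from the origin is
\[
|r-u\cdot n|\ge s-|u|\ge(1-2/k)|v| .
\]
Since $(1-2/k)^{-k}\le10$ for $k\ge8$, we get
\[
\int_\Pi F\,d\Pi\le\frac Ck\|F\|_k\jb v^{2-k},
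\]
with $C$ absolute. Moreover $|u-v|\ge\jb v/2$. If the collision occurs in $Q_N^+$, then also $|u-v|\le r\le|u-u_*|\le N$. By (\ref{R1}), this case contributes at most $(C/k)\|F\|_k\jb v^{-k}\nu_N(F)(v)$.

\textbf{CASE 3:} $|u_*|\le|v|/k$. On $\mathcal O_s$ we have $(v-u_*)\cdot n\ge0$, and so $|u-u_*|^2\ge|v-u_*|^2+s^2$. It follows that $|u|\ge(1-2/k)(|v|^2+s^2)^{1/2}$. Therefore
\[
\int_0^\infty s\sup_{n\in\mathcal O_s}F(v+sn)\,ds\le10\|F\|_k\int_0^\infty\frac{s\,ds}{(\jb v^2+s^2)^{k/2}}\le\frac Ck\|F\|_k\jb v^{2-k}.
\]
Here $\jb v/2\le|v-u_*|\le|u-u_*|\le N$. By (\ref{R2}), we obtain the same bound as in Case 2.

We finally choose $k_0$ so that Cases 2 and 3 together give a coefficient at most $1/2$.
\end{proof}

\begin{lemma}\label{local}
Every $F_0\ge0$ with $\|F_0\|_k<\infty$ generates a unique solution of (\ref{eq}), defined at least up to the time $c_k/\|F_0\|_k$. On its interval of existence,
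\begin{equation}\label{cont}
\|F(t)\|_k\le2\|F_0\|_k\exp\big(C_k\,t\,\Phi_1(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ solve the equation with operator $Q_N$, $N\le\infty$, and let $B(t)=\sup_{s\le t}\|F(s)\|_k$. Along a characteristic,
\[
F(t)=F_0\exp\Big(-\int_0^t\nu_N\Big)+\int_0^t\exp\Big(-\int_s^t\nu_N\Big)Q_N^+(F,F)(s)\,ds .
\]
We insert Lemma \ref{gain} and use $\int_0^t\exp(-\int_s^t\nu_N)\,\nu_N(s)\,ds\le1$. This gives
\begin{equation}\label{B}
B(t)\le\|F_0\|_k+\frac12B(t)+C_k\int_0^t\Phi_1(s)B(s)\,ds .
\end{equation}
Gronwall's lemma yields (\ref{cont}).

For finite $N$, the maps $Q_N^+(F,G)$ and $F\nu_N(G)$ are bounded and bilinear for the norm $\|\cdot\|_k$. Iterating the exponential formula above, we obtain a local non negative solution $F_N$, which continues as long as its norm is bounded. Since $\Phi_1\le CB$, (\ref{B}) shows that $F_N$ exists, with $\|F_N\|_k\le4\|F_0\|_k$, up to a time $c_k/\|F_0\|_k$ independent of $N$.

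To pass to the limit we use the weighted $L^1$ argument of \cite{DB}. Let $F$ and $G$ be solutions with the same datum and with cutoffs $N\le N'\le\infty$. Put $h=F-G$, $S=F+G$ and $\psi=\jb v^2\sgn h$. Collisions do not increase the energy, and therefore
\[
h\,\Delta\psi\le|h|\big(\jb{v'}^2+\jb{v_*'}^2-\jb v^2+\jb{v_*}^2\big)\le2|h|\jb{v_*}^2 .
\]
By (\ref{sym}),
\[
\int\big(Q_N(F,F)-Q_N(G,G)\big)\psi\,dv=\frac12\int_{|w|\le N}hS_*\,\Delta\psi\,d\mu\le C\|S\|_k\int\jb v^2|h|\,dv .
\]
Since $k\ge8$, we also have $\int\jb v^2|(Q_N-Q_{N'})(G,G)|\,dv\le C\|G\|_k^2/N$. Altogether,
\[
\frac d{dt}\iint\jb v^2|h|\le C\|S\|_k\iint\jb v^2|h|+\frac CN\|G\|_k^2 .
\]
For $N=N'=\infty$ this proves uniqueness. It also shows that $F_N$ converges in $L^1(\jb v^2dv\,dx)$, uniformly in time. By the uniform bound, $Q_N(F_N,F_N)$ converges in $L^1$ as well, and the limit is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
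Let $[0,T_*)$ be the maximal interval of existence. Since $e_0=1$, every $\lambda>0$ is admissible in Lemma \ref{collisions}. We choose $\lambda$ so small that $m_\lambda\ge M$. The lemma then applies with $\ell=1/2$, and gives $Z(t)\le C(1+t)$ on $[0,T_*)$. If $T_*$ were finite, $\Phi_1$ would be bounded by Lemma \ref{density}. Then $\|F(t)\|_k$ would be bounded by (\ref{cont}), and Lemma \ref{local} would extend $F$ beyond $T_*$. Hence $T_*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Let $m_*(e_0)$ be the value of $m_\lambda$ at $\lambda=2\log(1/e_0)$. For $e_0\ge9/10$ this $\lambda$ is at most $1/4$ and at most $3(1-e_0)$, which gives the stated lower bound. By continuity, every number smaller than $m_*(e_0)$ is smaller than $m_\lambda$ for some $\lambda>2\log(1/e_0)$. If $M<m_*(e_0)$, we can therefore repeat the preceding proof.

Suppose now that $T_*<\infty$. By the continuity equation, every Lipschitz function $\chi$ on $\T$ satisfies
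\begin{equation}\label{lip}
\Big|\int\chi\rho(t)\,dx-\int\chi\rho(s)\,dx\Big|\le\|\chi'\|_{L^\infty}\sqrt{ME(0)}\,|t-s| .
\end{equation}
Hence $\rho(t)\,dx$ has a weak limit $\rho_*$ as $t\to T_*$. Assume that all the atoms of $\rho_*$ have mass less than $m_*(e_0)$. Then the largest of them has mass less than $m_\lambda$, for some $\lambda>2\log(1/e_0)$. By compactness there are $\ell>0$ and $m<m_\lambda$ such that every closed interval of length $4\ell$ has $\rho_*$-measure at most $m$.

We apply (\ref{lip}) to a function with slope at most $1/\ell$, which equals one on an interval of length $2\ell$ and vanishes outside the concentric interval of length $4\ell$. We find $t_0<T_*$ such that, for $t_0\le t<T_*$, intervals of length $2\ell$ carry mass at most $m_\lambda$. On $[0,t_0]$ the density is bounded, so the same holds there after decreasing $\ell$. By Lemma \ref{collisions}, $Z$ is bounded on $[0,T_*)$. Lemmas \ref{density} and \ref{local} then extend $F$ beyond $T_*$, a contradiction.
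\end{proof}

\section{Inelastic Rods with Arbitrary Mass.}

Let $f_0$ be supported in $|v|\le R$. As $1/2\le\kappa\le1$, the velocities $v'$ and $v_*'$ lie between $v$ and $v_*$. We have $q(f)=q^+(f)-f\nu(f)$, where $\nu(f)(v)=\int|v-u|f(u)\,du$ and
\begin{equation}\label{qplus}
q^+(f)(v)=\frac1{\kappa^2}\int|v-u|\,f(u)\,f\Big(u+\frac{v-u}\kappa\Big)\,du\le4\|f\|_{L^\infty}\,\nu(f)(v).
\end{equation}
The iteration used for $Q_N$ gives a local non negative solution, supported in $|v|\le R$. Its support in $x$ grows with speed at most $R$. It is unique, because $q$ is locally Lipschitz in $L^\infty$ on functions with bounded velocity support. It exists on a maximal interval $[0,T_*)$, and $\|f(t)\|_{L^\infty}$ is unbounded if $T_*<\infty$.

We denote by
\[
\Gamma(t,v,v_*)=\int_\R\int_{\min(v,v_*)}^{\max(v,v_*)}f(t,y,u)\,du\,dy
\]
the total mass of the rods whose velocity lies between $v$ and $v_*$. We first count collisions with the weight $\Gamma$:
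\[
z_\Gamma(t)=\iiint|v-v_*|\,\Gamma\,ff_*\,dv\,dv_*\,dx .
\]

\begin{lemma}\label{ghost}
We have $\displaystyle\int_0^{T_*}z_\Gamma\,dt\le2M^2\exp(4M)$.
\end{lemma}

\begin{proof}
The mass coordinate $m(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$ takes values in $[0,M]$. It is locally Lipschitz, and by the continuity equation
\[
(\partial_t+v\partial_x)m=\int(v-v_*)f_*\,dv_* .
\]
Let $G^\pm(t,v)=\int\exp(\pm2m)f\,dx$. Then $\partial_tG^\pm$ is bounded on compact time intervals. For bounded $\psi=\psi(v)$, after symmetrizing the transport term we find
\[
\int\psi\,\partial_tG^\pm\,dv=\int\exp(\pm2m)\iint\Big\{\pm(\psi-\psi_*)(v-v_*)+\frac12|v-v_*|\Delta\psi\Big\}ff_*\,dv\,dv_*\,dx .
\]
Let $\psi$ be non decreasing. Since $v'$ and $v_*'$ lie between $v$ and $v_*$, we have $|\Delta\psi|\le|\psi-\psi_*|$. The transport term therefore dominates the collision term:
\begin{equation}\label{monotone}
\pm\int\psi\,\partial_tG^\pm\,dv\ge\frac12\int\exp(\pm2m)\iint|v-v_*|\,|\psi-\psi_*|\,ff_*\,dv\,dv_*\,dx\ge0 .
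\end{equation}

Now consider
\[
\mathcal I(t)=\iint_{v>u}G^+(t,v)G^-(t,u)\,dv\,du,\qquad 0\le\mathcal I\le M^2\exp(2M).
\]
Its derivative is $\int\psi^+\partial_tG^+\,dv+\int\psi^-\partial_tG^-\,du$, where
\[
\psi^+(v)=\int_{u<v}G^-(t,u)\,du,\qquad \psi^-(u)=\int_{v>u}G^+(t,v)\,dv .
\]
The function $\psi^-$ is non increasing, so the second term is non negative by (\ref{monotone}). The function $\psi^+$ is non decreasing, and $|\psi^+(v)-\psi^+(v_*)|\ge\exp(-2M)\,\Gamma$. Hence (\ref{monotone}) gives $\mathcal I'\ge\frac12\exp(-2M)\,z_\Gamma$. We conclude by integrating in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rodthm}]
We repeat the computation of Lemma \ref{collisions}, with the kernel $\sgn(x-y)$. Let
\[
\Psi(t,x,v)=\iint\sgn(x-y)\sgn(v-u)f(t,y,u)\,du\,dy,\qquad I=\iint f\Psi\,dv\,dx .
\]
Then $|I|\le M^2$ and $I'=2z+2\iint q(f)\Psi$. The oscillation of $\Psi(t,x,\cdot)$ between $v$ and $v_*$ is at most $2\Gamma$. Therefore $|\Delta\Psi|\le4\Gamma$, and $I'\ge2z-4z_\Gamma$. By Lemma \ref{ghost},
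\begin{equation}\label{Zrod}
\int_0^{T_*}z\,dt\le M^2+4M^2\exp(4M).
\end{equation}
Since $\|q(f)\|_{L^1_{x,v}}\le2z$, the function $f(t,x+tv,v)$ converges in $L^1$ as $t\to T_*$, whether $T_*$ is finite or not.

It remains to exclude $T_*<\infty$. In that case $f(t)$ itself converges in $L^1$, so the densities $\rho(t)$, $t<T_*$, are uniformly integrable. We choose $\ell>0$ such that every interval of length $2\ell$ carries mass at most $1/16$, at all times $t<T_*$. Let $\alpha$ be given by (\ref{alpha}) on the whole line. For $|c|\le R$, we test (\ref{rods}) against $\alpha(x-x_0-ct)\sgn(v-c)$. The point mass in $\alpha'$ produces the term $2\nu(f)(t,x_0+ct,c)$. For almost every $(x_0,c)$ we obtain
\[
\int_{t_1}^{T_*}\nu(f)(t,x_0+ct,c)\,dt\le\frac1{16}\Big(1+\frac{R(T_*-t_1)}\ell\Big)+\int_{t_1}^{T_*}z\,dt .
\]
By (\ref{Zrod}), the right side is at most $1/8$ when $t_1$ is close to $T_*$. Integrating (\ref{qplus}) along the characteristics, we get for $t_1<t_2<T_*$
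\[
\sup_{t_1\le t\le t_2}\|f(t)\|_{L^\infty}\le\|f(t_1)\|_{L^\infty}+\frac12\sup_{t_1\le t\le t_2}\|f(t)\|_{L^\infty}.
\]
Thus $f$ is bounded up to $T_*$, which is impossible. Hence $T_*=\infty$, and (\ref{Zrod}) is the estimate (\ref{rodZ}).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ali} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \textit{Invent. Math.} 145 (2001).
\bibitem{Al} R. Alonso, Existence of global solutions to the Cauchy problem for the inelastic Boltzmann equation with near-vacuum data, \textit{Indiana Univ. Math. J.} 58 (2009).
\bibitem{AL} R. Alonso, B. Lods, Free cooling and high-energy tails of granular gases with variable restitution coefficient, \textit{SIAM J. Math. Anal.} 42 (2010).
\bibitem{ALT} R. Alonso, B. Lods, I. Tristani, From Boltzmann equation for granular gases to a modified Navier-Stokes-Fourier system, \textit{J. Stat. Phys.} 187 (2022).
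\bibitem{Ar} L. Arkeryd, $L^\infty$ estimates for the space-homogeneous Boltzmann equation, \textit{J. Stat. Phys.} 31 (1983).
\bibitem{BP} D. Benedetto, M. Pulvirenti, On the one-dimensional Boltzmann equation for granular flows, \textit{M2AN Math. Model. Numer. Anal.} 35 (2001).
\bibitem{BCP} A. Biryuk, W. Craig, V. Panferov, Strong solutions of the Boltzmann equation in one spatial dimension, \textit{C. R. Math. Acad. Sci. Paris} 342 (2006), 843--848.
\bibitem{Bo} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann en dimension 1 d'espace, \textit{Journ\'ees \'Equations aux D\'eriv\'ees Partielles} (1987).
\bibitem{BPo} N. Brilliantov, T. P\"oschel, \textit{Kinetic Theory of Granular Gases}, Oxford University Press, 2004.
\bibitem{Ca} T. Carleman, \textit{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksell, 1957.
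\bibitem{Ce} C. Cercignani, Weak solutions of the Boltzmann equation and energy conservation, \textit{Appl. Math. Lett.} 8 (1995).
\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, \textit{Comm. Math. Phys.} 38 (1974).
\bibitem{EGM} R. Esposito, Y. Guo, R. Marra, Phase transition in a Vlasov-Boltzmann binary mixture, \textit{Comm. Math. Phys.} 296 (2010).
\bibitem{FMAL} I. Fouxon, B. Meerson, M. Assaf, E. Livne, Formation of density singularities in ideal hydrodynamics of freely cooling inelastic gases: a family of exact solutions, \textit{Phys. Fluids} 19 (2007).
\bibitem{GPV} I. Gamba, V. Panferov, C. Villani, On the Boltzmann equation for diffusively excited granular media, \textit{Comm. Math. Phys.} 246 (2004).
\bibitem{Gl} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, \textit{Comm. Pure Appl. Math.} 18 (1965).
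\bibitem{GZ} I. Goldhirsch, G. Zanetti, Clustering instability in dissipative gases, \textit{Phys. Rev. Lett.} 70 (1993).
\bibitem{MY} S. McNamara, W. R. Young, Inelastic collapse and clumping in a one-dimensional granular medium, \textit{Phys. Fluids A} 4 (1992).
\bibitem{Ta} L. Tartar, Some existence theorems for semilinear hyperbolic systems in one space variable, MRC Technical Summary Report, University of Wisconsin, 1980.
\bibitem{Tr} I. Tristani, Boltzmann equation for granular media with thermal force in a weakly inhomogeneous setting, \textit{J. Funct. Anal.} 270 (2016).
\bibitem{V} C. Villani, Mathematics of granular materials, \textit{J. Stat. Phys.} 124 (2006).
\bibitem{W} D. Wynter, Global well-posedness and large data estimates for the 1D Boltzmann equation, arXiv:2305.07626.
\bibitem{Zh} Y. Zhu, Unconditional pointwise bounds for the hard-sphere Boltzmann equation in space dimension one, arXiv:2612.02164.
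\end{thebibliography}

\end{document}
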